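\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{\N^{\N}}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ps}{\mathfrak{p}_\sigma}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sbst}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\sm}{\setminus}
\newcommand{\inv}{^{-1}}
\newcommand{\cat}{{}^\frown}
\newcommand{\leK}{\le_{\mathrm K}}
\newcommand{\nleK}{\not\le_{\mathrm K}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Exh}{\operatorname{Exh}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\cof}[1]{\operatorname{cf}([#1]^{\aleph_0})}
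\newcommand{\Impl}{\Rightarrow}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Ideal Pytkeev properties]{On ideal Pytkeev properties\\
in spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By a theorem of Simon and Tsaban, $\fp$ is the least size of a set of reals $X$ for which
$C_p(X)$ fails the Pytkeev property. Replacing the finite sets by an ideal $I$ leads to a
cardinal $\ps(I)$. We determine all possible configurations of regular values of these
cardinals for $F_\sigma$ P-ideals: the only restrictions come from the Kat\v{e}tov order and
finite direct sums. For an arbitrary analytic ideal $I$ and an arbitrary $F_\sigma$ ideal $J$,
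we characterize when $\ps(J)=\aleph_1<\ps(I)$ can be forced. This characterization does not
extend to $F_{\sigma\delta}$ ideals $J$.
\end{abstract}

\maketitle

\section{Introduction}

A space $Y$ has the \emph{Pytkeev property} if, whenever $y\in\overline A\sm A$, countably many
infinite subsets of $A$ can be chosen so that every neighborhood of $y$ includes one of them.
We study a version of this property in which a small set of exceptions is allowed. Our ideals
are proper, contain all finite sets, and live on $\N=\{0,1,\dots\}$ or on another countable set.

\begin{defn}
Let $I$ be an ideal on $\N$. A space $Y$ has the \emph{$I$-Pytkeev property} if, whenever
$A\sbst Y$ and $y\in\overline A\sm A$, there are functions $g_0,g_1,\ldots:\N\to A$, with all
fibers in $I$, such that each neighborhood $U$ of $y$ satisfies $g_n\inv[A\sm U]\in I$ for some
$n$. If one function always suffices, $Y$ is \emph{$I$-Fr\'echet}.
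\end{defn}

For the ideal $\Fin$ of finite sets and $T_1$ spaces, these are the usual Pytkeev and Fr\'echet
properties (see \cite[Lemma 2]{ST}).

Let $C_p(X)$ be the space of continuous real-valued functions on $X$, with the topology of
pointwise convergence. For an analytic ideal $I$, let $\ps(I)$ be the least size of a set
$X\sbst\bbR$ for which $C_p(X)$ fails the $I$-Pytkeev property. Define $\fp(I)$ in the same way
from the $I$-Fr\'echet property. Simon and Tsaban \cite{ST} solved a problem of Sakai by proving
that
$$\ps(\Fin)=\fp(\Fin)=\fp.$$
Their combinatorial step now also follows from the equality $\fp=\mathfrak t$ of Malliaris and
Shelah \cite{MS}. The cardinal $\fp(I)$ is the cardinal $\fp_{\mathrm K}(I)$ of
Borodulin-Nadzieja and Farkas \cite{BNF}, who connected it with ideal convergence. Bardyla,
\v{S}upina, and Zdomskyy \cite{BSZ} separated many of the $I$-Fr\'echet properties of $C_p(X)$
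under the Continuum Hypothesis, where all of these cardinals are equal.

Write $I\leK J$ if there is a function $\pi$, called a \emph{reduction}, with $\pi\inv[E]\in J$
for all $E\in I$. This is the \emph{Kat\v{e}tov order}. The \emph{sum} $I_1\oplus\dots\oplus I_n$
consists of the subsets of $\{1,\dots,n\}\times\N$ whose $i$th section is in $I_i$ for each $i$.
These notions impose an obvious restriction.

\begin{lem}\label{easy}
If the ideals are analytic and $I_1\oplus\dots\oplus I_n\leK J$, then $\min_i\ps(I_i)\le\ps(J)$ and
$\min_i\fp(I_i)\le\fp(J)$.
\end{lem}
\begin{proof}
Assume that $Y$ is $I_i$-Pytkeev for each $i$, and fix $A$ and $y$. For each choice of witnessing
functions $g^1,\dots,g^n$, one for each ideal, compose the map $(i,k)\mapsto g^i(k)$ with the
reduction. The resulting functions witness the $J$-Pytkeev property. In the Fr\'echet case there
is just one choice.
\end{proof}

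Are there other restrictions? Theorem \ref{values} says that for regular values and $F_\sigma$
P-ideals, in particular for summable ideals, there are none. Theorem \ref{compare} compares an
arbitrary analytic ideal with an arbitrary $F_\sigma$ ideal.

The forcing we use is a Laver forcing with a filter, modified to tolerate errors. Its analysis
descends from the rank arguments of Baumgartner and Dordal \cite{BD} and of Brendle and
Hru\v{s}\'ak \cite{BH}. The way of preserving witnesses of several sizes in one iteration follows
Brendle \cite{Br}. For a different invariant of $F_\sigma$ ideals, many simultaneous values were
obtained by Brendle and Mej\'ia \cite{BM}.

See \cite{Blass} for the cardinals $\fp$ and $\fb$. A family of subsets of $\N$ is
\emph{centered} if its finite intersections are infinite. Filters contain all cofinite sets, and
$n$ is identified with $[0,n)$. We write $\cof{\kappa}$ for the least size of a cofinal family of
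countable subsets of $\kappa$. An ideal is \emph{tall} if every infinite set has an infinite
subset in it, and is a \emph{P-ideal} if each of its countable subfamilies has a $\as$-upper
bound in it. Analytic ideals are reinterpreted in forcing extensions by their codes.

A \emph{submeasure} is a monotone subadditive function $\varphi:\cP(\N)\to[0,\infty]$ which
vanishes at $\emptyset$, is finite on finite sets, and satisfies
$\varphi(E)=\sup_n\varphi(E\cap n)$. We need two representation theorems. Every $F_\sigma$ ideal
has the form $\Fin(\theta)=\{E:\theta(E)<\infty\}$ for a submeasure $\theta$ \cite{Mazur}. Every
analytic P-ideal has the form $\Exh(\varphi)=\{E:\lim_n\varphi(E\sm n)=0\}$ for a submeasure
$\varphi$ \cite{Sol}. The latter ideal is tall exactly when $\varphi(\{i\})\to0$.

\section{The minimal cardinalities where the ideal Pytkeev properties fail}

The following special fragmented ideals (in the sense of \cite{HRZ}) play a central role.

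\begin{defn}
A \emph{block family} is given by a partition of $\N$ into consecutive finite intervals $a_n$,
its \emph{blocks}, and nonempty families $K_n\sbst\cP(a_n)$ closed under subsets. It is the family
$$K=\{E\sbst\N: E\cap a_n\in K_n\text{ for all }n\}.$$
It is \emph{thick} if for each $d$ we have $[a_n]^{\le d}\sbst K_n$ for all but finitely many $n$.
A \emph{block ideal} is an ideal generated by a thick block family and the finite sets.
\end{defn}

Block ideals are tall and $F_\sigma$.

\begin{thm}\label{values}
Let $\cJ$ be a set of ideals, each of which is a tall $F_\sigma$ P-ideal or a block ideal. Let
$\kappa$, $\lambda$, and $\kappa_J$ \textup{(}$J\in\cJ$\textup{)} be regular uncountable cardinals with
$\kappa\le\lambda=\lambda^{<\lambda}$ and $\kappa\le\kappa_J\le\lambda$. The following are equivalent:
\be
\item In some ccc extension, $\fp=\kappa$, $\fc=\lambda$, and $\ps(J)=\fp(J)=\kappa_J$ for all
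$J\in\cJ$.
\item If $I_1,\dots,I_n,J\in\cJ$ and $I_1\oplus\dots\oplus I_n\leK J$, then
$\min_i\kappa_{I_i}\le\kappa_J$.
\ee
\end{thm}

Nothing is lost by assuming tallness. An ideal which is not tall is Kat\v{e}tov equivalent to
$\Fin$, so both of its cardinals equal $\fp$ by the Simon--Tsaban theorem.

\begin{thm}\label{compare}
Let $I$ be an analytic ideal and $J$ an $F_\sigma$ ideal. The following are equivalent:
\be
\item Each block ideal $B\leK I$ satisfies $B\leK J$.
\item In every forcing extension, $\ps(I)\le\cof{\ps(J)}$.
\item In no forcing extension is $\ps(J)=\aleph_1<\ps(I)$.
\ee
Under GCH, they hold if, and only if, $\ps(I)\le\ps(J)$ in every ccc extension.
If $I$ is a P-ideal then, without assuming GCH, they are also equivalent to each of:
\be
\setcounter{enumi}{3}
\item $I\leK J$.
\item In every forcing extension, $\ps(I)\le\ps(J)$.
\ee
\end{thm}

The proofs are completed in Sections \ref{forcing} and \ref{back}, respectively. We begin by
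removing the topology, as in \cite[Lemmas 6 and 7]{ST}. Call $g:\N\to\N$ an
\emph{$I$-pseudo-intersection} of $\cF\sbst\cP(\N)$ if its fibers are in $I$ and
$g\inv[\N\sm A]\in I$ for all $A\in\cF$.

\begin{lem}\label{comb}
Let $I$ be analytic. Then $\fp(I)$ is the least size of a centered family with no
$I$-pseudo-intersection, and $\ps(I)$ is the least size of a centered family which is not a
countable union of families having $I$-pseudo-intersections. Moreover,
$\fp\le\fp(I)\le\ps(I)\le\fb$.
\end{lem}
\begin{proof}
Consider first the combinatorial cardinals. The enumeration of a pseudo-intersection is an
$I$-pseudo-intersection, which gives the lower bound. If the fibers of $g$ are in $I$, then
$\{A:g\inv[\N\sm A]\in I\}$ is an analytic filter, hence meager. There is a nonmeager filter with
a base of size $\fb$ \cite[Section 9]{Blass}, and this gives the upper bound.

Let $X\sbst\bbR$. By homogeneity, it suffices to consider $A\sbst C_p(X)$ with
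$\mathbf 0\in\overline A\sm A$. Since $C_p(X)$ is countably tight, we may take $A$ countable. The
basic neighborhoods of $\mathbf 0$ trace on $A$ a centered family of size at most $|X|+\aleph_0$.
So if $|X|$ is below one of the combinatorial cardinals, $C_p(X)$ has the corresponding property.

Conversely, given a centered family $\cF$, add the cofinite sets to it and regard the result as a
subspace $X$ of the Cantor set. Let $f_k$ be the characteristic function of $\{A\in X:k\notin A\}$.
These functions are continuous, distinct and nonzero, and they accumulate at $\mathbf 0$. For
$A\in\cF$, the neighborhood $\{f:|f(A)|<1\}$ contains $f_k$ exactly when $k\in A$. Hence the
$I$-Pytkeev property yields a countable decomposition of $\cF$ into families with
$I$-pseudo-intersections, and the $I$-Fr\'echet property yields an $I$-pseudo-intersection of $\cF$.
\end{proof}

\begin{lem}\label{ctble}
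Let $I$ be analytic, and let $\cF$ be an uncountable centered family with $\cof{|\cF|}<\ps(I)$.
There is $g:\N\to\N$ with fibers in $I$ such that each countable subfamily of $\cF$ has a
pseudo-intersection $A$ with $g\inv[\N\sm A]\in I$.
\end{lem}
\begin{proof}
The first step is Ketonen's argument \cite{Ket}. Let $\cF'$ be centered, closed under finite
intersections, and of size less than $\fb$, and let $A_0\supseteq A_1\supseteq\cdots$ be in $\cF'$.
Choose $z\in\NN$ eventually dominating the functions $n\mapsto\min(Y\cap A_n\sm n)$, $Y\in\cF'$.
Then $\bigcup_n(A_n\cap[0,z(n)])$ is a pseudo-intersection of the sets $A_n$, and adding it to
$\cF'$ keeps the family centered. Repeating this along a cofinal family of countable subsets of
$\cF$, we obtain a centered $\cF'\supseteq\cF$ of size at most $\cof{|\cF|}$ which contains a
pseudo-intersection of each countable subfamily of $\cF$.

Write $\cF'=\bigcup_n\cF_n$, where $\cF_n$ has an $I$-pseudo-intersection $g_n$. Suppose that each
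$g_n$ fails for some countable $\mathcal C_n\sbst\cF$. Take a pseudo-intersection $A\in\cF'$ of
$\bigcup_n\mathcal C_n$. It lies in some $\cF_n$, contrary to the choice of $\mathcal C_n$.
\end{proof}

This $g$ is an $I$-pseudo-intersection of $\cF$. In particular,
$\fp(I)\le\ps(I)\le\cof{\fp(I)}$ for all analytic ideals $I$.

\section{From the Kat\v{e}tov order to finite colorings}

The next notion lets us treat P-ideals and block ideals together.

\begin{defn}
A \emph{gauge} is a pair $\nu=(K,\varphi)$, where $K$ is a block family, $\varphi$ is a submeasure
with $\varphi(\{i\})\to0$, and $K\cup\Exh(\varphi)$ generates a proper ideal $I_\nu$. For finite
$E\sbst\N$, put
$$\nu(E)=\min\{\varphi(E\sm C):C\in K\}.$$
\end{defn}

Each tall analytic P-ideal has the form $I_\nu$, with $K=\{\emptyset\}$. So does the block ideal
generated by a thick family $K$. Indeed, let $k_n\le n$ be maximal with $[a_n]^{\le k_n}\sbst K_n$,
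and let $\varphi$ be the measure giving each point of $a_n$ the weight $1/(k_n+1)$. Then
$\varphi(E)<1$ implies $E\in K$. We call this the gauge of $K$.

The following properties are immediate.
\be
\item[(G1)] $\nu$ is monotone, and $\nu(E\cup E')\le\nu(E)+\varphi(E')$.
\item[(G2)] If no block meets both $E$ and $E'$, then $\nu(E\cup E')\le\nu(E)+\nu(E')$.
\item[(G3)] If no block meets two of the finite sets $E_k$, and $\sum_k\nu(E_k)<\infty$, then
$\bigcup_kE_k\in I_\nu$.
\ee

Let $W$ be a finite set of gauges, $m\ge1$, and $d\in\N$. A finite set $E\sbst W\times\N$ is
\emph{$(m,d)$-cheap} if, after deleting at most $d$ points from $E$, its section $E_\nu$ satisfies
$\nu(E_\nu)\le1/m$ for each $\nu\in W$. A nonempty finite family $H$ of finite subsets of $\N$ is
\emph{$(W,m,d)$-uncolorable} if for each $\rho:\N\to W\times\N$ there is $e\in H$ such that
$\rho[e]$ is $(m,d)$-cheap. (For $W=\emptyset$, only nonemptiness is required.) This property
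persists when $W$ or $m$ is decreased, and when members of $H$ are replaced by subsets. For
$W\ne\emptyset$, let $I_W=\bigoplus_{\nu\in W}I_\nu$, an ideal on $W\times\N$.

\begin{lem}[Compactness]\label{color}
Let $W$ be a nonempty finite set of gauges, and let $J=\Fin(\theta)$. The following are equivalent:
\be
\item $I_W\nleK J$.
\item For each $m\ge 1$ there is $n$ such that $\{e\sbst n:\theta(e)\ge m\}$ is
$(W,m,1)$-uncolorable.
\ee
\end{lem}
\begin{proof}
$(1\Impl2)$ Assume that (2) fails for $m$, and write cheap for $(m,1)$-cheap. For each $n$, choose
$\rho_n:\N\to W\times\N$ such that $\theta(e)<m$ whenever $e\sbst n$ and $\rho_n[e]$ is cheap.
Along a suitable subsequence, for each $j$ the value $\rho_n(j)$ is either eventually equal to
some $\pi(j)$, or eventually outside any given finite set. Let $R$ be the set of points $j$ of the
second kind, and define $\pi$ arbitrarily on $R$.

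If $e\sbst R$ is finite, then $\rho_n[e]$ is eventually cheap, since the submeasures of singletons
tend to $0$. Thus $\theta(R)\le m$. If $e\sbst\N\sm R$ is finite and $\pi[e]$ is cheap, then
$\theta(e)<m$. Hence $\theta(\pi\inv[E])\le2m$ whenever all finite subsets of $E$ are cheap.
Each member of $I_W$ is a finite union of such sets $E$, so $\pi$ is a reduction.

$(2\Impl1)$ Suppose that $\pi$ is a reduction. We choose finite sets $E_k\sbst W\times\N$
recursively. At step $k$, take $l$ beyond all blocks, of gauges in $W$, met by sections of the
previous sets, and so large that $\varphi(\{i\})\le2^{-k}$ for all $i\ge l$ and $(K,\varphi)\in W$.
Take $m\ge2^k+\theta(\pi\inv[W\times l])$. By (2), there is a finite $e$ such that
$\theta(e)\ge m$ and $\pi[e]$ is $(m,1)$-cheap. Put $E_k=\pi[e]\sm(W\times l)$. Then
$\theta(\pi\inv[E_k])\ge2^k$, and $\nu((E_k)_\nu)\le2\cdot2^{-k}$ for $\nu\in W$. By (G3),
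$\bigcup_kE_k\in I_W$, but its preimage is not in $J$.
\end{proof}

Fix a ground model $V$ and a set of gauges $\cW\in V$. The following definition is made in any
forcing extension of $V$.

\begin{defn}\label{test}
A family $\cG$ of finite subsets of $\N$ is a \emph{$\cW$-test} if there are $d\in\N$ and an
$\N$-valued function $N\in V$ with the following property. For each finite $W\sbst\cW$ and each
$m\ge1$, there are a $(W,m,d)$-uncolorable family $H\sbst\cP(N(W,m))$ and a function
$\tau:N(W,m)\to[m,\infty)$ such that $\tau[e]\in\cG$ for all $e\in H$.

A set $c\sbst\N$ \emph{passes} $\cG$ if it includes a member of $\cG$.
\end{defn}

Being a $\cW$-test is absolute between extensions of $V$, and is inherited by larger families of
finite sets. A test has a member inside each $[m,\infty)$, so the sets passing it form a dense
open subset of $\cP(\N)$. Call $\cG$ a \emph{bounded test} if there is $d$ such that each
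$[m,\infty)$ includes a member of $\cG$ of size at most $d$. A bounded test is a $\cW$-test: take
$N$ constantly $d$, and families $H$ with one member.

\begin{lem}\label{gtest}
Let $J=\Fin(\theta)$ with $\theta\in V$, and assume that in $V$, $I_W\nleK J$ for all nonempty
finite $W\sbst\cW$. In any extension of $V$, if the fibers of $g:\N\to\N$ are in $J$ and $M\in\N$,
then
$$\cG_{g,M}=\{e\in[\N]^{<\aleph_0}:\theta(g\inv[e])\ge M\}$$
is a $\cW$-test.
\end{lem}
\begin{proof}
If $\cG_{g,M}$ contains infinitely many singletons, it is a bounded test. Otherwise, there is
$C\in\N$ with $\theta(g\inv[\{i\}])\le C$ for all $i$. Given $W$ and $m$, put $m'=M+(C+1)m$. Let
$N(W,m)$ be the least $n$ such that $\{e\sbst n:\theta(e)\ge m'\}$ is $(W,m',1)$-uncolorable. It
exists by Lemma \ref{color} (trivially, if $W=\emptyset$), and $N\in V$. The family
$$H=\{e\sm g\inv[[0,m)]: e\sbst N(W,m),\ \theta(e)\ge m'\}$$
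is $(W,m,1)$-uncolorable, and its members have submeasure at least $m'-Cm\ge M$. Put
$\tau(j)=\max\{g(j),m\}$. For $e\in H$ we have $e\sbst g\inv[\tau[e]]$, so $\tau[e]\in\cG_{g,M}$.
\end{proof}

\section{Adding ideal pseudo-intersections}\label{forcing}

Let $F$ be a filter on $\N$ and $\nu=(K,\varphi)$ a gauge. A \emph{stem} is a sequence
$s\in\N^{<\N}$ whose domain is a union of blocks of $K$. For $h:\N^{<\N}\to F$ and finite
sequences $s\sbst t$, put
$$\err_h(s,t)=\{i:|s|\le i<|t|,\ t(i)\notin h(t\restriction i)\}.$$
The conditions of $\bbP(F,\nu)$ are the triples $(s,h,\varepsilon)$, where $s$ is a stem,
$h:\N^{<\N}\to F$, and $\varepsilon$ is a positive rational. We let
$(t,h',\varepsilon')\le(s,h,\varepsilon)$ if $s\sbst t$, $h'(u)\sbst h(u)$ for all $u$, and
$$\nu(\err_h(s,t))+\varepsilon'\le\varepsilon.$$
This relation is transitive by (G1) and (G2). Finitely many conditions with the same stem have a
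common extension, so the forcing is $\sigma$-centered. A stem can always be prolonged without
errors, keeping $h$ and $\varepsilon$.

\begin{lem}\label{generic}
The union $g$ of the stems in a generic filter is an $I_\nu$-pseudo-intersection of $F$.
\end{lem}
\begin{proof}
Let $A\in F$. By density, the generic filter contains a decreasing sequence
$(s_k,h_k,\varepsilon_k)$ such that $|s_k|\to\infty$, $\varepsilon_k\le2^{-k}$, and all values of
$h_0$ are subsets of $A$. The part $E_k$ of $g\inv[\N\sm A]$ in $[|s_k|,|s_{k+1}|)$ satisfies
$\nu(E_k)\le2^{-k}$. Apply (G3). Since $F$ contains the cofinite sets, this also takes care of
the fibers.
\end{proof}

The next lemma analyzes a name for a finite tuple. Some coordinates have values $\sigma(b)$ which
are known in advance. Each remaining coordinate $b$ can be steered into a given set $c$,
essentially at the price of one error at a position $\pi(b)$ which is also known in advance.

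\begin{lem}[Steering]\label{steer}
Let $s$ be a stem, $\varepsilon$ a positive rational, and $n\in\N$. Let $\dot H$ and $\dot\tau$ be
$\bbP(F,\nu)$-names for a subset of $\cP(n)$ and a function from $n$ to $\N$. There are
$H\sbst\cP(n)$, a partial function $\sigma$ from $n$ to $\N$, a function
$\pi:n\sm\dom\sigma\to[|s|,\infty)$, and countable families $\cT_A$ \textup{(}$A\in F$\textup{)} of
bounded tests, with the following property.

Let $h:\N^{<\N}\to F$, $c\sbst\N$, and $D\sbst\dom\pi$. Call a stem $t\supseteq s$
\emph{successful} if some condition with stem $t$ forces that $\dot H=H$, $\sigma\sbst\dot\tau$,
and $\dot\tau[D]\sbst c$. Then:
\be
\item If $c$ passes all tests in $\cT_\N$, there is a successful $t$ with
$\nu(\err_h(s,t))\le\nu(\pi[D])+2\varepsilon$.
\item If $c$ passes all tests in $\cT_A$ for all $A$ in some base of $F$, there is a successful
$t$ with $\nu(\err_h(s,t))\le\varepsilon$.
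\ee
\end{lem}
\begin{proof}
Call a set \emph{positive} if it meets each member of $F$. Call a stem \emph{decisive} if some
condition with this stem decides $\dot H$ and $\dot\tau$. Choose $l\ge|s|$ such that $[0,l)$ is a
union of blocks and $n\varphi(\{i\})\le\varepsilon$ for all $i\ge l$.

\smallskip
\noindent\emph{A tree.}
Fix $u\supseteq s$ of length $l$. Two players prolong $u$ by one entry in each round. Player I
either fixes the entry, or offers a positive set from which Player II picks it. Player I wins if,
at some stage, the sequence is decisive and the set $X$ of positions fixed so far has
$\nu(X)\le\varepsilon$. The game is open, hence determined.

Suppose that II has a winning strategy. We recursively attach to each $t\supseteq u$ a partial
play which follows this strategy and produces $t$. Given the play attached to $t$, let $h_0(t)$ be
the set of replies of the strategy to all possible offers. It meets every positive set, so it
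belongs to $F$. For $j\in h_0(t)$, continue the play with an offer whose reply is $j$. For other
$j$, let I fix $j$. Attach the resulting play to $t\cat j$. Put $h_0(t)=\N$ for
$t\not\supseteq u$. The set of positions fixed in the play attached to $t$ is $\err_{h_0}(u,t)$.
Some extension of $(u,h_0,\varepsilon)$ decides $\dot H$ and $\dot\tau$, and the play attached to
its stem is won by I. This is a contradiction.

So I has a winning strategy for each $u$. Take all extensions of $s$ of length at most $l$, and
continue each $u$ of length $l$ by all plays following its strategy, until I wins. We obtain a
well-founded tree $T$ with root $s$. Each nonterminal node $t$ is either \emph{free}, meaning that
$\{j:t\cat j\in T\}$ is positive, or \emph{fixed}, with a single successor. Each terminal node $t$
is decisive, and the set $X_t$ of lengths of the fixed nodes preceding $t$ satisfies
$X_t\sbst[l,\infty)$ and $\nu(X_t)\le\varepsilon$.

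\smallskip
\noindent\emph{Labels.}
By recursion from the terminal nodes to the root, we assign to each $t\in T$ a family
$H_t\sbst\cP(n)$, a partial function $\sigma_t$ from $n$ to $\N$, and a function
$\pi_t:n\sm\dom\sigma_t\to[|s|,l]$. For terminal $t$, let $H_t$ and $\sigma_t$ be the values of
$\dot H$ and $\dot\tau$ forced by one condition with stem $t$, and let $\pi_t=\emptyset$. A fixed
node gets the labels of its successor.

Let $t$ be free. Choose an ultrafilter $U_t\supseteq F$ containing $\{j:t\cat j\in T\}$. There are
only finitely many possibilities for $H_{t\cat j}$, $\dom\sigma_{t\cat j}$, and $\pi_{t\cat j}$.
Choose $A_t\in U_t$ on which these are defined and constant, and such that for each $b$ in the
common domain of the functions $\sigma_{t\cat j}$, the map $j\mapsto\sigma_{t\cat j}(b)$ is either
constant on $A_t$ or tends to infinity along $U_t$. Let $\Delta_t$ be the set of coordinates $b$
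of the second kind. For any $j\in A_t$, put
$$H_t=H_{t\cat j},\qquad \sigma_t=\sigma_{t\cat j}\restriction(n\sm\Delta_t),\qquad
\pi_t=\pi_{t\cat j}\cup\bigl(\Delta_t\times\{\min\{|t|,l\}\}\bigr).$$
For each $A\in F$, the family $\{\sigma_{t\cat j}[\Delta_t]:j\in A_t\cap A\}$ is a bounded test.
Let $\cT_A$ consist of these tests, for all free $t$. Let $(H,\sigma,\pi)=(H_s,\sigma_s,\pi_s)$.

\smallskip
\noindent\emph{A branch.}
To prove (1), walk through $T$ from the root. At a fixed node, move to its successor. At a free
node $u$ with $\Delta_u\cap D=\emptyset$, choose the next entry $j\in A_u\cap h(u)$. At any other
free node $u$, choose $j\in A_u$ with $\sigma_{u\cat j}[\Delta_u]\sbst c$, which is possible by
the assumption on $c$. We reach a terminal node $t$.

Along the way $H_u$ is constant, $\sigma_u$ increases, and $\pi_u$ is a restriction of $\pi$.
Each $b\in D$ belongs to $\Delta_u$ for exactly one node $u$ on the branch, and then
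$\sigma_t(b)\in c$ and $\pi(b)=\min\{|u|,l\}$. Thus $t$ is successful. Errors occur only at fixed
nodes and at nodes $u$ with $\Delta_u\cap D\ne\emptyset$, so
$$\err_h(s,t)\sbst(\pi[D]\cap l)\cup X_t\cup X',$$
where $X'\sbst[l,\infty)$ and $|X'|\le n$. The estimate follows from (G1) and (G2).

For (2), at each free node $u$ take $A\sbst h(u)$ in the given base, and choose
$j\in A_u\cap A$ with $\sigma_{u\cat j}[\Delta_u]\sbst c$. The terminal node $t$ is again
successful, and now $\err_h(s,t)\sbst X_t$.
\end{proof}

Return to the fixed $\cW\in V$, and let $\mu$ be regular and uncountable. Call a sequence
$\langle c_\alpha:\alpha<\mu\rangle$ of subsets of $\N$ \emph{$\cW$-hitting} if each $\cW$-test is
passed by $c_\alpha$ for all but fewer than $\mu$ indices $\alpha$. The next two lemmas hold in
any ccc extension of $V$.

\begin{lem}\label{succ}
If $\nu\in\cW$, or $F$ has a base of size less than $\mu$, then $\bbP(F,\nu)$ preserves
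$\cW$-hitting sequences of length $\mu$.
\end{lem}
\begin{proof}
Let $p_0$ force that $\dot\cG$ is a $\cW$-test with given parameters $d$ and $N$. By the
regularity of $\mu$, it suffices to find fewer than $\mu$ tests such that any set $c$ passing them
is forced by $p_0$ to pass $\dot\cG$.

For finite $W\sbst\cW$ and $m\ge1$, let $S(W,m)$ be the set of all $(W,m,d)$-uncolorable subsets
of $\cP(N(W,m))$. Choose names $\dot H$ for a member of $S(W,m)$ and $\dot\tau$ for a function
from $N(W,m)$ to $[m,\infty)$, such that $p_0$ forces $\dot\tau[e]\in\dot\cG$ for all
$e\in\dot H$. Let the choice depend only on the triple $(m,N(W,m),S(W,m))$. Then only countably
many names are used, even if $\cW$ is uncountable. Apply Lemma \ref{steer} once to each of these
pairs of names, each stem $s$, and each $\varepsilon$.

\smallskip
\noindent\emph{Case 1: $\nu\in\cW$.}
Fix $s$ and $\varepsilon$. For $W\ni\nu$ and $m\ge1/\varepsilon$, consider the corresponding
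$H,\sigma,\pi$. Lemma \ref{steer} with $c=\N$ shows that $H\in S(W,m)$ and that the values of
$\sigma$ are at least $m$. Call $e\in H$ \emph{admissible} if $\{\nu\}\times\pi[e\sm\dom\sigma]$
is $(m,d)$-cheap. The family
$$H'=\{e\cap\dom\sigma: e\in H\text{ is admissible}\}$$
is $(W,m,d)$-uncolorable. Indeed, given $\rho:\N\to W\times\N$, change its value at each
$b\in\dom\pi$ to $(\nu,\pi(b))$. Some $e\in H$ has a cheap image under the new function. Subsets
of cheap sets are cheap, so $e$ is admissible and $\rho[e\cap\dom\sigma]$ is cheap.

Let $\cG_{s,\varepsilon}$ consist of the sets $\sigma[e']$, $e'\in H'$, for all these $W$ and $m$.
It is a $\cW$-test, with parameters $d$ and
$$(W,m)\mapsto N\bigl(W\cup\{\nu\},\max\{m,\lceil1/\varepsilon\rceil\}\bigr).$$

Let $c$ pass all tests $\cG_{s,\varepsilon}$ and all members of the families $\cT_\N$ obtained
above. These are countably many tests. Consider any $p=(s,h,5\varepsilon)\le p_0$. Prolonging $s$
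without errors, we may assume that $d\varphi(\{i\})\le\varepsilon$ for $i\ge|s|$. As $c$ passes
$\cG_{s,\varepsilon}$, there are $W$, $m$, and an admissible $e$ with
$\sigma[e\cap\dom\sigma]\sbst c$. Put $D=e\sm\dom\sigma$. By (G1),
$\nu(\pi[D])\le1/m+\varepsilon\le2\varepsilon$. Lemma \ref{steer}(1) gives a successful $t$ with
$\nu(\err_h(s,t))\le4\varepsilon$, so $(t,h,\varepsilon)\le p$. Conditions with stem $t$ are
compatible, so some extension of $p$ forces that $e\in\dot H$ and $\dot\tau[e]\sbst c$. It
therefore forces that $c$ passes $\dot\cG$.

\smallskip
\noindent\emph{Case 2: $F$ has a base of size less than $\mu$.}
Define $\cG_{s,\varepsilon}$ as before, but use all $W$ and $m$ and declare every $e\in H$
admissible. This is a test, since $H'$ is obtained from $H$ by shrinking its members. Let $c$ pass
these tests and all members of the families $\cT_A$, for $A$ in the base. These are fewer than
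$\mu$ tests. Finish as in Case 1, using Lemma \ref{steer}(2).
\end{proof}

\begin{lem}\label{limit}
A $\cW$-hitting sequence of length $\mu$ is preserved by each ccc forcing of size less than $\mu$.
If it is preserved by all proper initial segments of a finite support ccc iteration of limit
length, then it is preserved by the iteration.
\end{lem}
\begin{proof}
Suppose that in the extension by a generic filter $G$, a test $\cG$ is failed by $\mu$ many
$c_\alpha$. Each of these failures is forced by a condition in $G$.

If the forcing has size less than $\mu$, one condition $p\in G$ forces $\mu$ many failures. The
set $Z$ of all $\alpha$ whose failure is forced by $p$ belongs to the model we started from, and
so does
$$\cG'=\{e\in[\N]^{<\aleph_0}: e\not\sbst c_\alpha\text{ for all }\alpha\in Z\}.$$
Since $\cG\sbst\cG'$, the family $\cG'$ is a test, and by absoluteness it is one in that model. No
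$c_\alpha$ with $\alpha\in Z$ passes it, a contradiction.

If the length of the iteration has countable cofinality, $\mu$ many failures are forced by members
of $G$ in one proper initial segment. Let $Z$ consist of all $\alpha$ whose failure is forced by
such a member, and argue as above in the intermediate model. If the cofinality is uncountable,
$\cG$ itself belongs to an intermediate model.
\end{proof}

\begin{prop}\label{model}
Let $\kappa\le\lambda=\lambda^{<\lambda}$ be regular uncountable cardinals. Let $\cW$ be a set of
gauges, with a cardinal $\lambda_\nu\in[\kappa,\lambda]$ for each $\nu\in\cW$. There is a ccc
extension in which:
\be
\item $\fc=\lambda$, $\fp\ge\kappa$, and $\fp(I_\nu)\ge\lambda_\nu$ for all $\nu\in\cW$.
\item $\ps(J)\le\mu$ whenever $\mu\in[\kappa,\lambda]$ is regular, $J$ is an $F_\sigma$ ideal of
the ground model, and in the ground model $I_W\nleK J$ for all nonempty finite
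$W\sbst\cW_\mu=\{\nu\in\cW:\lambda_\nu>\mu\}$.
\ee
\end{prop}
\begin{proof}
Add Cohen subsets $c_\alpha$ of $\N$, $\alpha<\lambda$. Follow this by a finite support iteration
of length $\lambda$ with two kinds of iterands. The first kind is the usual $\sigma$-centered
forcing of size less than $\kappa$ adding a pseudo-intersection to a centered family of size less
than $\kappa$. The second is $\bbP(F,\nu)$, where $\nu\in\cW$ and $F$ has a base of size less than
$\lambda_\nu$. As $\lambda^{<\lambda}=\lambda$, standard bookkeeping arranges that all centered
families of the relevant sizes in the final model are treated. By Lemma \ref{generic}, (1) holds.

Fix $\mu$ and $J$ as in (2). After the first step, $\langle c_\alpha:\alpha<\mu\rangle$ is
$\cW_\mu$-hitting: a test depends on countably many of the Cohen sets, and each of the others
passes it by genericity. If $\bbP(F,\nu)$ is an iterand and $\nu\notin\cW_\mu$, then $F$ has a
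base of size less than $\lambda_\nu\le\mu$. By Lemmas \ref{succ} and \ref{limit}, the sequence is
$\cW_\mu$-hitting in the final model.

The family $\{\N\sm c_\alpha:\alpha<\mu\}$ is centered. Let $g_n:\N\to\N$, $n\in\N$, have all
fibers in $J$. By Lemma \ref{gtest}, there is $\alpha<\mu$ such that $c_\alpha$ passes
$\cG_{g_n,M}$ for all $n$ and $M$. Then $g_n\inv[c_\alpha]\notin J$ for all $n$. By Lemma
\ref{comb}, $\ps(J)\le\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{values}]
$(1\Impl2)$ A reduction between Borel ideals remains one in every extension. Apply Lemma
\ref{easy}.

$(2\Impl1)$ For each $I\in\cJ$, choose a gauge $\nu$ with $I_\nu=I$ and put
$\lambda_\nu=\kappa_I$. Pass to the model of Proposition \ref{model}. For $J\in\cJ$, our
assumption says that part (2) of that proposition applies with $\mu=\kappa_J$. Hence
$\kappa_J\le\fp(J)\le\ps(J)\le\kappa_J$. Finite sums of tall ideals are tall, and so are not
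Kat\v{e}tov below $\Fin$. Hence also $\kappa\le\fp\le\ps(\Fin)\le\kappa$.
\end{proof}

\section{From analytic ideals back to block ideals}\label{back}

For Theorem \ref{compare}, we have to find block families inside analytic ideals. The treatment of
even and odd blocks below is a familiar device; compare the characterization of $\omega$-hitting
Borel ideals in \cite{HMM}.

\begin{lem}[Fragmentation]\label{frag}
Let $\Phi:\NN\to\cP(\N)$ be continuous. Let $P\sbst\cP(\N)$ have size less than $\fb$, and assume
that each countable subfamily of $P$ has a $\as$-upper bound in the range of $\Phi$. Then there
are a block family $K$ and a compact set $C\sbst\NN$ such that:
\be
\item For each $A\in P$, $A\cap a_k\in K_k$ for all but finitely many $k$.
\item Each member of $K$ is covered by two members of $\Phi[C]$.
\ee
\end{lem}
\begin{proof}
Call $Z\sbst\NN$ \emph{large} if each countable subfamily of $P$ has a $\as$-upper bound in
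$\Phi[Z]$. A countable union of sets which are not large is not large. Let $T$ be the tree of all
$s\in\N^{<\N}$ whose basic open set $[s]$ is large, and let $[T]$ be its set of infinite branches.
Then $\emptyset\in T$, and $[T]\cap[s]$ is large for each $s\in T$.

For $A\in P$ and $s\in T$, choose $m_A(s)$ such that $A\sm m_A(s)\sbst\Phi(x)$ for some
$x\in[T]\cap[s]$. Since $|P|<\fb$, there is $m:T\to\N$ such that for each $A\in P$ we have
$m_A(s)\le m(s)$ for all but finitely many $s$.

We define blocks $a_k=[n_k,n_{k+1})$ and finite sets $\Sigma_k\sbst T$. Start with $n_0=0$,
$n_1=1$, and $\Sigma_0=\Sigma_1=\{\emptyset\}$. At step $k$, put
$$K_k=\{e\sbst a_k:\text{for each }s\in\Sigma_k\text{ there is }x\in[T]\cap[s]
\text{ with }e\sbst\Phi(x)\}.$$
For $s\in\Sigma_k$ and $e\in K_k$, use continuity to choose an extension $t(s,e)\in T$ of $s$, of
length at least $k+2$, such that $e\sbst\Phi(x)$ for all $x\in[t(s,e)]$. Let $\Sigma_{k+2}$ be the
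set of these extensions. Choose $n_{k+2}>n_{k+1}$ with $n_{k+2}\ge m(t)$ for all
$t\in\Sigma_{k+2}$.

Let $A\in P$. For large $k$, all $s\in\Sigma_k$ satisfy $m_A(s)\le m(s)\le n_k$. This gives (1).

Let $C$ consist of all $x$ which have an initial segment in $\Sigma_k$ either for all even $k$ or
for all odd $k$. It is compact. Given $E\in K$, put $s_0=s_1=\emptyset$ and
$s_{k+2}=t(s_k,E\cap a_k)$. The points $x=\bigcup_ks_{2k}$ and $x'=\bigcup_ks_{2k+1}$ are in $C$,
and $E\sbst\Phi(x)\cup\Phi(x')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
Fix a continuous surjection $f:\NN\to I$, and write $J=\Fin(\theta)$.

$(1\Impl2)$ Work in an extension where $\cof{\ps(J)}<\ps(I)$. Take a centered family $\cF$ of size
$\ps(J)$, closed under finite intersections, with no $J$-pseudo-intersection. Let
$P=\{\N\sm A:A\in\cF\}$, and let $g$ be given by Lemma \ref{ctble}. The set
$$R=\{(x,E)\in\NN\times\cP(\N):g\inv[E]\sbst f(x)\}$$
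is closed and nonempty, so there is a continuous surjection $(\Psi,\Phi):\NN\to R$. The range of
$\Phi$ is $\{E:g\inv[E]\in I\}$, and $|P|<\fb$. Thus Lemma \ref{frag} applies and gives $K$ and
$C$. Let $B$ be the ideal generated by $K$ and the finite sets. Then $g\inv[E]\in I$ for all
$E\in B$, so $B$ is proper.

We claim that $K$ is thick. Otherwise there are $d$ and sets $e_k\in[a_k]^{\le d}\sm K_k$ for
infinitely many $k$. As $\cF$ has no pseudo-intersection, each infinite set has infinite
intersection with a member of $P$. Apply this to the first points of the sets $e_k$, then to the
second points of those $e_k$ whose first points were covered, and so on. After at most $d$ steps,
taking a union, we obtain a member of $P$ which includes infinitely many $e_k$. This contradicts
Lemma \ref{frag}(1).

So $B$ is a block ideal. Since $P\sbst B$, a reduction witnessing $B\leK J$ would be a
$J$-pseudo-intersection of $\cF$. Hence $B\nleK J$.

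It remains to reflect this to the ground model. Let $z\in\NN$ be a pointwise bound for the compact
set $\Psi[C]$. We have found a thick block family $K$ and functions $g,z$ such that:
\be
\item[(a)] The fibers of $g$ are in the range of $f$.
\item[(b)] For each finite $E\in K$ and finite $e\sbst g\inv[E]$, there are $x,x'\le z$ with
$e\sbst f(x)\cup f(x')$.
\item[(c)] Condition (2) of Lemma \ref{color} holds for $\theta$ and the gauge of $K$.
\ee
Condition (c) is Borel in the code of $K$, since only finite parts of colorings matter. So the
existence of such $K,g,z$ is a $\Sigma^1_1$ statement about $f$ and $\theta$, and it holds in the
ground model. There, (a), (b), and the compactness of $\{x:x\le z\}$ show that $K$ generates a
block ideal Kat\v{e}tov below $I$. By (c), this ideal is not below $J$. Thus (1) fails.

$(2\Impl3)$ holds since $\cof{\aleph_1}=\aleph_1$.

$(3\Impl1)$ Suppose that $I_\nu\leK I$ and $I_\nu\nleK J$ for a gauge $\nu$. Both statements
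persist in extensions, by Shoenfield absoluteness and Lemma \ref{color}. Force
$2^{\aleph_1}=\aleph_2$ if necessary, and apply Proposition \ref{model} with $\cW=\{\nu\}$,
$\kappa=\mu=\aleph_1$, and $\lambda=\lambda_\nu=\aleph_2$. We obtain $\ps(J)=\aleph_1$ and
$\ps(I)\ge\fp(I_\nu)=\aleph_2$.

Under GCH this extension is ccc. On the other hand, $\ps(J)$ always has uncountable cofinality, by
Lemma \ref{comb}. In a ccc extension of a model of GCH, every cardinal $\mu$ of uncountable
cofinality has $\cof{\mu}=\mu$, since each countable set of ordinals is covered by one from the
ground model. So (2) gives $\ps(I)\le\ps(J)$ there.

Finally, $(4\Impl5\Impl3)$ follows from Lemma \ref{easy}. If $I$ is a P-ideal and $I\nleK J$, then
$I$ is tall, so $I=I_\nu$ for a gauge $\nu$. The argument for $(3\Impl1)$ shows that (3) fails.
\end{proof}

We do not know whether $\cof{\ps(J)}$ can be replaced by $\ps(J)$ in Theorem \ref{compare}(2) for
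all analytic $I$ and all extensions. Theorem \ref{values} leaves open which singular values are
possible.

\section{Applications to summable ideals and to the density ideal}

For $0<a\le1$, let $w_a(E)=\sum_{i\in E}(i+1)^{-a}$ and $S_a=\Fin(w_a)=\Exh(w_a)$. These ideals
increase with $a$, and so $\ps(S_a)$ is nondecreasing in $a$.

\begin{cor}
Let $\lambda=\lambda^{<\lambda}$ be uncountable, and let $a\mapsto\kappa_a$ be a nondecreasing map
from $(0,1]$ to the regular cardinals in $[\aleph_1,\lambda]$. In some ccc extension,
$\fp=\aleph_1$ and $\ps(S_a)=\kappa_a$ for all $a$ of the ground model. For example, it is
consistent that $\ps(S_{n/(n+1)})=\aleph_n$ for all $n\ge1$.
\end{cor}
\begin{proof}
The projection onto $\N$ shows that $S_b\leK S_{b_1}\oplus\dots\oplus S_{b_n}$ for $b=\min_ib_i$.
By Theorem \ref{values}, it suffices to prove that $S_b\nleK S_a$ when $a<b$. We use Lemma
\ref{color} with the gauge $(\{\emptyset\},w_b)$, and write cheap for $(m,1)$-cheap.

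Fix $m$. Suppose that $\rho:\N\to\N$ is such that $w_a(e)<m$ whenever $e\sbst n$ and $\rho[e]$ is
cheap. Put $k=\lceil mn^a\rceil$ and $l=\lceil(mk)^{1/b}\rceil$. Each subset of $[l,\infty)$ of
size at most $k$ is cheap, and each $k$-element subset $e$ of $n$ has $w_a(e)\ge m$. Hence fewer
than $k$ points of $n$ are mapped into $[l,\infty)$, and their total weight is less than $m$.
Split $[0,l)$ into intervals, ending each one as soon as its $w_b$-weight exceeds $1/m$. This
gives at most $m\,w_b([0,l))+1$ cheap sets. Therefore
$$n^{1-a}\le w_a([0,n))\le m\bigl(m\,w_b([0,l))+2\bigr).$$
The right side is $O(n^{a/b-a})$ if $b<1$, and $O(\log n)$ if $b=1$. So no such $\rho$ exists for
large $n$.
\end{proof}

\begin{cor}
There is a family $\cJ$ of $\fc$ block ideals for which every assignment of cardinals satisfies
condition (2) of Theorem \ref{values}. Thus, if $\fc^{<\fc}=\fc$, then in a ccc extension with the
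same continuum, each regular cardinal in $[\aleph_1,\fc]$ equals $\ps(J)$ for some $F_\sigma$
ideal $J$.
\end{cor}
\begin{proof}
Define consecutive intervals $a_n$ by $|a_n|=(n+2)!\,(L_n+1)$, where $L_n=\min a_n$. For
$X\sbst\N$, let $k^X_n=n!$ if $n\in X$, and $k^X_n=(n+1)!$ otherwise. The families
$[a_n]^{\le k^X_n}$ define the block ideal $B_X=\Fin(\theta_X)$, where
$\theta_X(E)=\sup_n|E\cap a_n|/k^X_n$. Let $X$ range over an almost disjoint family of size $\fc$.

We show that $B_{X_1}\oplus\dots\oplus B_{X_r}\nleK B_X$ when $X$ differs from all $X_i$. Given
$m$, take $n\in X\sm\bigcup_iX_i$ with $n\ge m,r$. Consider a coloring of $a_n$ by
$\{1,\dots,r\}\times\N$. Only $rL_n$ colors lie in blocks before $a_n$, and
$|a_n|\ge(rL_n+1)\,m\,n!$. So some $e\sbst a_n$ of size $m\,n!$ either has one color, or has all of
its colors in blocks $a_j$ with $j\ge n$. For these blocks, $k_j^{X_i}\ge(n+1)!\ge|e|$. In both
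cases the image of $e$ is $(m,1)$-cheap, and $\theta_X(e)=m$. Apply Lemma \ref{color}.
\end{proof}

Our last result shows that the assumption that $J$ is $F_\sigma$ cannot be relaxed to
$F_{\sigma\delta}$ in Theorem \ref{compare}. Let $\cZ$ be the $F_{\sigma\delta}$ ideal of sets of
asymptotic density zero.

\begin{prop}
There is a block ideal $B\nleK\cZ$ such that, provably in ZFC, $\ps(\cZ)=\aleph_1$ implies
$\ps(B)=\aleph_1$.
\end{prop}
\begin{proof}
We use the set system behind Mazur's pathological ideal \cite{Mazur}. For $n\ge1$, identify $a_n$
with the family of $n$-element subsets of $2n$. Call the sets $\{x\in a_n:i\in x\}$, $i<2n$,
\emph{halves}. Let $K_n$ consist of the sets covered by one half and $n$ further points. The
complement of $j$ distinct halves has $\binom{2n-j}{n}=(2^{-j}+o(1))|a_n|$ points, and $|a_n|$
grows exponentially. Thus $K$ generates a block ideal $B$.

Let $\pi:\N\to\N$ have fibers in $\cZ$. By averaging, any finite measure on $a_n$ gives some half
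at least half of its mass. Having chosen halves in finitely many blocks, take $L$ so large that at
most $L/2$ points of $[0,L)$ are mapped to these blocks. In the other blocks met by $\pi[[0,L)]$,
choose halves whose preimages together contain at least $L/4$ points of $[0,L)$. Repeating this
with increasing $L$ gives a member of $K$ whose preimage is not in $\cZ$. So $B\nleK\cZ$.

Assume that $\ps(B)>\aleph_1$, and let $\cF$ be centered of size $\aleph_1$. We find a
$\cZ$-pseudo-intersection of $\cF$. Iterating the first part of the proof of Lemma \ref{ctble}
$\omega_1$ times, we may assume that $\cF$ contains a pseudo-intersection of each of its countable
subfamilies. By that lemma, $\cF$ has a $B$-pseudo-intersection $g$. Let $P=\{\N\sm A:A\in\cF\}$.

Fix $r$. There is $j$ such that for all large $n$, the set $g\inv[[0,r)]\cap a_n$ is covered by $j$
halves and $jn$ points. Let $b_r$ be the complement in $a_n$ of these halves and points. By the
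estimate above, we may take $n\ge r$ so large that $b_r\ne\emptyset$ and, for each $k\le r$, any
$k$ members of $K_n$ leave at least $2^{-k-1}|b_r|$ points of $b_r$ uncovered. It follows that
$$\delta(E)=\limsup_r\frac{|g\inv[E]\cap b_r|}{|b_r|}<1\qquad\text{for all }E\in P.$$
As $g[b_r]\sbst[r,\infty)$, the function $\delta$ is monotone with respect to $\as$. Countable
subfamilies of $P$ have upper bounds in $P$, so $\delta$ attains its maximum on $P$ at some $E_0$.

Pass to a subsequence along which the ratios for $E_0$ are less than $1$ and converge to
$\delta(E_0)$. Put $b_r'=b_r\sm g\inv[E_0]$. For $E\in P$ we have
$\delta(E\cup E_0)\le\delta(E_0)<1$, and so $|g\inv[E]\cap b'_r|/|b'_r|\to0$ along the
subsequence. List the sets $b'_r$ one after another, repeating each so many times that the size of
the next one, divided by the length of the list so far, tends to $0$. Applying $g$ to this list
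gives a $\cZ$-pseudo-intersection of $\cF$.
\end{proof}

Finding a characterization which is valid for all analytic ideals $J$ remains an open problem.

\end{document}
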